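\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\ci}{c_\infty}
\newcommand{\bx}{{\boldsymbol\xi}}
\newcommand{\bz}{{\boldsymbol\zeta}}
\newcommand{\oW}{\overline W}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title[Schr\"odinger--Newton equations without symmetry]{Infinitely many positive solutions for Schr\"odinger--Newton equations without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Schr\"odinger--Newton system
\[
\Delta u-V(x)u+\Psi u=0,\qquad \Delta\Psi+\tfrac12u^2=0\qquad\text{in }\R^3
\]
has infinitely many positive solutions if $V$ is bounded, $\inf V>0$ and
\[
\frac1{|x|}\ll V(x)-V_0\ll\Big(\frac{\log|x|}{|x|}\Big)^{1/2}\qquad\text{as }|x|\to\infty .
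\]
No symmetry, smallness or regularity of $V$ is assumed. This removes the radial symmetry from a theorem of Hu, Jevnikar and Xie in their whole range $V-V_0\sim a|x|^{-m}$, $\frac12\le m<1$. For radial or axially symmetric potentials the upper bound can be replaced by $V\to V_0$, so that all $0<m<1$ are covered. The rate $1/|x|$ is a threshold: if $|\nabla V|=O(|x|^{-2})$, the set of all positive solutions is bounded in $H^1$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

This paper concerns positive solutions $u\in H^1(\R^3)$ of the Schr\"odinger--Newton system
\begin{equation}\label{sys}
\begin{cases}
\Delta u-V(x)u+\Psi u=0,\quad&x\in\R^3,\\
\Delta\Psi+\frac12u^2=0,&x\in\R^3,
\end{cases}
\end{equation}
which models a quantum particle subject to an external potential $V$ and to its own gravity \cite{Pen}. Put
\[
T[f](x)=\frac1{8\pi}\int_{\R^3}\frac{f(y)}{|x-y|}\,dy,\qquad \Psi_u=T[u^2],\qquad D(f,g)=\int_{\R^3}T[f]\,g .
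\]
Solving for $\Psi\in D^{1,2}(\R^3)$ turns \eqref{sys} into the Choquard equation
\begin{equation}\label{SN}
-\Delta u+V(x)u=\Psi_uu,\qquad x\in\R^3,
\end{equation}
whose energy is
\[
J(u)=\frac12\int_{\R^3}\big(|\nabla u|^2+Vu^2\big)-\frac14D(u^2,u^2).
\]

When $V\equiv1$ there is exactly one positive solution $U$ up to translations \cite{Lieb,MZ}, and it is nondegenerate \cite{Len,WW}. We denote its energy by $\ci$. For nonconstant $V$, Wei and Winter \cite{WW} constructed multi-bump solutions in the semiclassical regime. Without a small parameter, Maia, Pellacci and Schiera \cite{MPS} found one positive solution for a class of non-symmetric potentials.

Infinitely many positive solutions were obtained by Hu, Jevnikar and Xie \cite{HJX}. They assume that $V\ge V_0$ is bounded and \emph{radial}, with
\begin{equation}\label{power}
V(x)=V_0+\frac a{|x|^m}+O\Big(\frac1{|x|^{m+\theta}}\Big),\qquad a,\theta,V_0>0,
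\end{equation}
and $\frac12\le m<1$. Following Wei and Yan \cite{WY}, they place $s$ bumps on a circle of radius comparable to $(s\log s)^{1/(1-m)}$. Later work gave solutions concentrated on two circles \cite{CY} and treated Hartree systems, see \cite{HW} and its references, again for radial potentials and $\frac12\le m<1$. A result for radial potentials with $m\ge3$ is stated in \cite{GY}; we return to it below.

Our aim is to remove the symmetry, to allow slower decay, and to determine what happens when $m\ge1$. We use the following conditions.
\begin{itemize}
\item[$(H_0)$] $V\in L^\infty(\R^3)$, $\inf V>0$, and $V(x)\to V_0$ as $|x|\to\infty$.
\item[$(H_1)$] $|x|\,(V(x)-V_0)\to+\infty$ as $|x|\to\infty$.
\item[$(H_2)$] $V(x)-V_0=o\big((\log|x|/|x|)^{1/2}\big)$ as $|x|\to\infty$.
\item[$(S)$] $V(x)$ depends only on $x_1^2+x_2^2$ and $|x_3|$.
\end{itemize}

\begin{theorem}\label{main}
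Assume $(H_0)$, $(H_1)$, and at least one of $(H_2)$ and $(S)$. Then \eqref{SN} has infinitely many positive solutions with pairwise distinct energies.
\end{theorem}

Thus if $V-V_0=(a+o(1))|x|^{-m}$ with $a>0$, no symmetry is needed for $\frac12\le m<1$, and radial potentials are allowed for every $0<m<1$. The potential need not have an asymptotic profile at all: it may oscillate arbitrarily between $|x|^{-9/10}$ and $|x|^{-1/2}$ above $V_0$, for example.

By scaling we take $V_0=1$ from now on. Theorem \ref{main} follows from the next two statements.

\begin{theorem}\label{nonsym}
Assume $(H_0)$, $(H_1)$ and $(H_2)$. Then there are positive solutions $u_n$ of \eqref{SN} and integers $j_n\ge0$ such that
\[
0<J(u_n)-j_n\ci\longrightarrow0 .
\]
If in addition $V$ is $C^1$ near infinity, with $|x|^2\partial_rV\to-\infty$ and $|\nabla V|=O(|\partial_rV|)$, then $J(u_n)\to\infty$.
\end{theorem}

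For $\xi\in\R^3$ let $U_\xi=U(\cdot-\xi)$. For an integer $s$ and $r>0$ let
\begin{equation}\label{Ur}
U_r=\sum_{i=1}^sU_{\xi_i},\qquad \xi_i=\Big(r\cos\frac{2(i-1)\pi}s,\ r\sin\frac{2(i-1)\pi}s,\ 0\Big).
\end{equation}

\begin{theorem}\label{sym}
Assume $(H_0)$, $(H_1)$ and $(S)$. For every large $s$, equation \eqref{SN} has a non-radial positive solution $u_s=U_{r_s}+\phi_s$, where
\[
\frac{r_s}{s\log s}\to\infty,\qquad \|\phi_s\|_{L^\infty}\to0,\qquad \frac{J(u_s)}s\to\ci\qquad\text{as }s\to\infty .
\]
\end{theorem}

In the opposite direction we prove an a priori bound.

\begin{theorem}\label{bound}
Assume $(H_0)$, and let $V$ be $C^1$ near infinity with $|\nabla V(x)|=O(|x|^{-2})$. Then the set of all positive solutions of \eqref{SN} is bounded in $H^1(\R^3)$.
\end{theorem}

Consequently, for $V=V_0+a(1+|x|^2)^{-m/2}$ with $a,m>0$, \emph{positive solutions of arbitrarily large energy exist if and only if $m<1$}. In particular, in the range $m\ge3$ considered in \cite{GY}, condition \eqref{power} cannot guarantee positive solutions with arbitrarily many bumps.

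For the local equation $-\Delta u+Vu=u^p$, the problem of removing the symmetry was raised in \cite{WY}. It has been treated under a smallness condition on $V-V_0$ in \cite{CPS,AW}, and by a refined reduction in \cite{dPWY,HLWW}, where $m,\theta>2$ in \eqref{power}; see also \cite{DS,MP}. Those works locate the bumps of the solutions. Our proof of Theorem \ref{nonsym} does not. For large $s=2^n$ we produce a Palais--Smale sequence at a level in $(s\ci,s\ci+\varepsilon_s]$, where $\varepsilon_s\to0$. It may fail to converge, but it can lose only an integer multiple of $\ci$. The small excess therefore stays with the weak limit and distinguishes the solutions from one another.

The idea that the interaction of many bumps destroys a homology class at infinity is due to Bahri and Coron \cite{BC}; see also \cite{BL}. The class used here is that of $2^n$ points on a common circle of latitude. Its nontriviality is a form of Fuks' computation of the mod $2$ cohomology of braid groups \cite{Fuks}, and we prove what we need directly. Theorem \ref{sym} follows the scheme of \cite{WY,HJX}, with weighted sup-norms as in \cite{dPWY} in place of the $H^1$ norm. Theorem \ref{bound} rests on an approximate version of the moving plane method \cite{GNN,MZ}.

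Section \ref{sec:est} contains the preliminaries and the energy estimates. The theorems are proved in Section \ref{sec:proof}.

\section{Estimates for the energy of approximate solutions}\label{sec:est}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the standard inner product and norm of $H^1(\R^3)$. The letters $C,c$ denote positive constants that may change from line to line. We use the following known facts.

\begin{theorem}[\cite{Lieb,MZ,Len,WW}]\label{known}
\emph{(Uniqueness)} The equation $-\Delta u+u=\Psi_uu$ has a positive radial solution $U\in H^1(\R^3)$, and every positive $H^1$ solution is a translate of $U$. The function $U$ minimizes $\|u\|^4/D(u^2,u^2)$, is smooth, and satisfies $|\partial^\alpha U|\le C_\alpha e^{-|x|/2}$.

\emph{(Nondegeneracy)} The kernel in $H^1(\R^3)$ of $L_0\phi=-\Delta\phi+\phi-\Psi_U\phi-2T[U\phi]U$ is spanned by $\partial_1U,\partial_2U,\partial_3U$.
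\end{theorem}

We have $\|U\|^2=D(U^2,U^2)=4\ci$ and $L_0U=-2(-\Delta+1)U$. By minimality, the quadratic form of $L_0$ is nonnegative on $U^\perp$. It is a compact perturbation of $\|\cdot\|^2$, so nondegeneracy gives
\begin{equation}\label{coer}
\int\phi L_0\phi\ge c\|\phi\|^2-C\langle\phi,U\rangle^2-C\Big|\int\phi\nabla U\Big|^2,\qquad\phi\in H^1(\R^3).
\end{equation}

Let $J_+$ be the $C^1$ functional obtained from $J$ by replacing $D(u^2,u^2)$ with $D(u_+^2,u_+^2)$. Then $J_+\ge J$, with equality for $u\ge0$. The next lemma is the usual splitting lemma, compare \cite{BeC,MPS}.

\begin{lemma}\label{PS}
Assume $(H_0)$, and let $J_+(u_n)\to d$ and $J_+'(u_n)\to0$. Along a subsequence,
\[
u_n-u_0-\sum_{i=1}^jU_{y_n^i}\to0\ \text{ in }L^{12/5}(\R^3),\qquad d=J(u_0)+j\ci .
\]
Here $j\ge0$, $u_0$ is zero or a positive solution of \eqref{SN}, $|y^i_n|\to\infty$, and $|y_n^i-y_n^l|\to\infty$ for $i\ne l$.
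\end{lemma}

\begin{proof}
The identity $4J_+(u)-J_+'(u)u=\int(|\nabla u|^2+Vu^2)$ shows that $(u_n)$ is bounded. Testing with the negative part of $u_n$ shows that this part tends to $0$, so we may assume $u_n\ge0$. The weak limit $u_0$ solves \eqref{SN}, and is zero or positive by the maximum principle. If $|y_n|\to\infty$, a weak limit of $u_n(\cdot+y_n)$ is a nonnegative solution of the equation with $V\equiv1$, hence zero or a translate of $U$.

As long as the remainder does not tend to $0$ in $L^{12/5}$, Lions' vanishing lemma \cite{Lions} provides a further translate of $U$, diverging from the origin and from the previous ones. This process stops because $j\|U\|^2\le\liminf\|u_n\|^2$. Finally, the Hardy--Littlewood--Sobolev inequality gives $4d=\lim D(u_n^2,u_n^2)=D(u_0^2,u_0^2)+4j\ci$.
\end{proof}

Set
\[
W=V-1,\qquad \oW(\xi)=\int_{\R^3}WU_\xi^2 .
\]
Since $U$ decays exponentially, $(H_0)$ gives $\oW(\xi)\to0$, $(H_1)$ gives $|\xi|\oW(\xi)\to+\infty$, and $(H_2)$ gives $\oW(\xi)=o((\log|\xi|/|\xi|)^{1/2})$. Also
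\begin{equation}\label{pair}
D(U_\xi^2,U_\zeta^2)\ge\frac c{1+|\xi-\zeta|}.
\end{equation}
For $\bx=(\xi_1,\dots,\xi_s)$ we write
\[
U_\bx=\sum_iU_{\xi_i},\qquad I(\bx)=\sum_{i\neq j}\frac1{1+|\xi_i-\xi_j|}.
\]
We begin with the interaction of points placed arbitrarily on a circle.

\begin{lemma}\label{circle}
If $R\ge s$ and $\xi_1,\dots,\xi_s$ lie on a circle of radius at most $R$, then $I(\bx)\ge s^2\log s/(8R)$.
\end{lemma}

\begin{proof}
Number the points cyclically and fix $1\le l\le s-1$. The $s$ arcs from $\xi_i$ to $\xi_{i+l}$ have total length at most $2\pi Rl$. By Jensen's inequality,
\[
\sum_{i}\frac1{1+|\xi_i-\xi_{i+l}|}\ge\frac s{1+2\pi Rl/s}\ge\frac{s^2}{8Rl}.
\]
Now sum over $l$.
\end{proof}

For the upper estimate we add the densities of the bumps rather than the bumps themselves. This produces no error terms, even when the bumps overlap.

\begin{lemma}\label{upper}
Assume $(H_0)$ and $(H_2)$. There are $g>0$ and positive numbers $\varepsilon_s\to0$ with the following property for large $s$. Let $R\ge s$, let $\xi_1,\dots,\xi_s$ lie on a circle contained in $\partial B_R(0)$, let $t_i\in[\frac12,\frac32]$, and put $u=(\sum_it_i^2U_{\xi_i}^2)^{1/2}$. Then
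\begin{equation}\label{up}
J(u)\le s\ci+\varepsilon_s-\ci\sum_i(t_i^2-1)^2-gI(\bx).
\end{equation}
Moreover, $J(u)<s\ci$ if $R=s$. For fixed $s$ we have $J(u)\le s\ci+o(1)$ as $R\to\infty$, uniformly in $\xi_i$ and $t_i$.
\end{lemma}

\begin{proof}
The Cauchy--Schwarz inequality gives $|\nabla u|^2\le\sum t_i^2|\nabla U_{\xi_i}|^2$. Since $2t^2-t^4=1-(t^2-1)^2$, it follows from \eqref{pair} that for some $g>0$
\[
J(u)\le s\ci-\ci\sum_i(t_i^2-1)^2+\frac12\sum_it_i^2\,\oW(\xi_i)-2gI(\bx).
\]
This proves the last assertion. By $(H_2)$ and Lemma \ref{circle}, there are positive numbers $\eta_s\to0$ such that, for all $R\ge s$,
\[
\frac12\sum_it_i^2\,\oW(\xi_i)-gI(\bx)\le b(R):=\eta_s\,s\Big(\frac{\log R}R\Big)^{1/2}-\frac{g\,s^2\log s}{8R}.
\]
If $s\le R\le s^4$ and $y=s(\log s/R)^{1/2}$, then $b(R)\le2\eta_sy-gy^2/8\le8\eta_s^2/g$. If $R\ge s^4$, then $b(R)\le2\eta_s(\log s)^{1/2}/s$. This gives \eqref{up}. Finally, $y=(s\log s)^{1/2}$ when $R=s$, so $b(s)<0$ for large $s$.
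\end{proof}

In the last two lemmas of this section $s$ is fixed, and the constants may depend on it.

\begin{lemma}\label{lower}
Assume $(H_0)$ and $(H_1)$, fix $s$ and $0<\nu<1$, and consider $\bx$ such that $|\xi_i-\xi_j|\ge\nu|\xi_i|$ for all $i\ne j$. Then
\begin{equation}\label{grad}
\|J'(U_\bx)\|^2=o\Big(\sum_i\oW(\xi_i)\Big)\qquad\text{as }\min_i|\xi_i|\to\infty .
\end{equation}
There is $\gamma>0$ such that, if $\min|\xi_i|$ is large, $\|v\|$ is small and $\int v\nabla U_{\xi_i}=0$ for all $i$, then
\begin{equation}\label{low}
J(U_\bx+v)\ge s\ci+\frac14\sum_i\oW(\xi_i)+\gamma\|v\|^2-C\sum_i\langle v,U_{\xi_i}\rangle^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $A=\sum\oW(\xi_i)$. By $(H_1)$, $I(\bx)\le C\sum|\xi_i|^{-1}=o(A)$. Every term of $J(U_\bx)$ that involves two different bumps is $O(I(\bx))$. Hence
\[
J(U_\bx)=s\ci+\tfrac12A+o(A).
\]
Next,
\begin{equation}\label{error}
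J'(U_\bx)=WU_\bx-\sum_i\big(\Psi_{U_\bx}-\Psi_{U_{\xi_i}}\big)U_{\xi_i},
\end{equation}
and the last sum is $O(I(\bx))$ in $L^2$. On $\{|x|\ge|\xi_i|/2\}$ we have $0<W=o(1)$, while $U_{\xi_i}$ is exponentially small elsewhere. Therefore $\int W^2U_{\xi_i}^2=o(\oW(\xi_i))$, and \eqref{grad} follows.

Let $\ell=\nu\min|\xi_i|/8$. Choose $\chi_0,\dots,\chi_s$ with $\sum\chi_i^2=1$ and $|\nabla\chi_i|\le C/\ell$, where for $i\ge1$ the function $\chi_i$ equals $1$ on $B_\ell(\xi_i)$ and vanishes outside $B_{2\ell}(\xi_i)$. Put $v_i=(\chi_iv)(\cdot+\xi_i)$. Then $\|v\|^2=\sum_{i\ge0}\|\chi_iv\|^2+o(\|v\|^2)$ and
\[
J''(U_\bx)[v,v]=\int\big(|\nabla(\chi_0v)|^2+V\chi_0^2v^2\big)+\sum_{i\ge1}\int v_iL_0v_i+o(\|v\|^2).
\]
Also $\langle v_i,U\rangle=\langle v,U_{\xi_i}\rangle+o(\|v\|)$ and $\int v_i\nabla U=o(\|v\|)$. By \eqref{coer},
\[
J''(U_\bx)[v,v]\ge c\|v\|^2-C\sum_i\langle v,U_{\xi_i}\rangle^2.
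\]
Taylor's formula, with remainder $O(\|v\|^3)$, together with \eqref{grad} and Young's inequality, now gives \eqref{low}.
\end{proof}

We also need the standard coordinates near a sum of distant bumps. Let $\mathcal N_\delta$ be the open set of $u\in H^1(\R^3)$ for which there is $\bz\in(\R^3)^s$ with
\begin{equation}\label{Nd}
\|u-U_\bz\|<\delta,\qquad|\zeta_i|>1/\delta,\qquad|\zeta_i-\zeta_j|>1/\delta\quad(i\ne j).
\end{equation}

\begin{lemma}\label{coord}
There is $\rho>0$ such that the following holds for small $\delta$. If $u,\bz$ satisfy \eqref{Nd}, there is a unique $\bx$ with $|\bx-\bz|\le\rho$ and $\int(u-U_\bx)\nabla U_{\xi_i}=0$ for all $i$. It satisfies
\begin{equation}\label{ift}
|\bx-\bz|\le C\sum_i\Big|\int(u-U_\bz)\nabla U_{\zeta_i}\Big|\le C\delta .
\end{equation}
Up to permutation, $\bx$ is independent of $\bz$ and depends continuously on $u\in\mathcal N_\delta$.
\end{lemma}

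\begin{proof}
On $|\bx-\bz|\le\rho$, the differential of $\bx\mapsto(\int(u-U_\bx)\nabla U_{\xi_i})_i$ equals $\|\partial_1U\|_{L^2}^2\,\mathrm{Id}+O(\rho)+o(1)$ as $\delta\to0$. The contraction principle gives existence, uniqueness, \eqref{ift} and continuity. If $\bz$ and $\bz'$ both satisfy \eqref{Nd}, then $\|U_\bz-U_{\bz'}\|<2\delta$. Translating by $\zeta_i$ and taking weak limits shows that, after a permutation, $|\bz-\bz'|=o(1)$ as $\delta\to0$. By uniqueness, $\bz$ and $\bz'$ lead to the same $\bx$.
\end{proof}

\section{Proof of the main results}\label{sec:proof}

\subsection{Potentials without symmetry}
In this subsection we assume $(H_0)$--$(H_2)$ and take $s=2^n\ge2$. Let $Y$ be the $3s$-dimensional manifold of \emph{unordered} families $\{(\omega_i,t_i)\}_{i=1}^s$, where the $\omega_i\in\Sp^2$ are distinct and $t_i\in\R$. Let $X\subset Y$ consist of the families in which all $\omega_i$ have the same third coordinate and all $|t_i-1|<\frac12$. It is a submanifold of dimension $2s+1$.

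\begin{lemma}\label{top}
There is a compact submanifold $\Sigma\subset Y$ without boundary, of codimension $2s+1$ and contained in $\{t_1=\dots=t_s=1\}$, which meets $X$ at exactly one point $y_*$. The intersection is transverse.
\end{lemma}

\begin{proof}
Use longitude and latitude to identify a neighbourhood of $(1,0,0)$ in $\Sp^2$ with the unit disc of $\R^2$. Choose a unit vector $e_\alpha\in\R^2$ for each of the $s-1$ words $\alpha$ in the letters $\pm1$ of length $0\le|\alpha|<n$. For each word $\beta$ of length $n$ put
\[
p_\beta=\sum_{j=1}^n10^{-j}\beta_j\,e_{(\beta_1,\dots,\beta_{j-1})}.
\]
Let $\Sigma$ be the compact set of all families $\{(p_\beta,1)\}_\beta$ obtained in this way.

If $\beta$ and $\beta'$ first differ at place $j$, then $10^{-j}<|p_\beta-p_{\beta'}|<3\cdot10^{-j}$. So the points are distinct, and the system of clusters $\{p_\beta:\beta\text{ begins with }\alpha\}$ is determined by the unordered family and persists for nearby families. Let $b_\alpha$ be the barycentre of the cluster $\alpha$, and let $q_\alpha=b_{(\alpha,1)}-b_{(\alpha,-1)}$ for $|\alpha|<n$. Then $b_\emptyset$, the $q_\alpha$ and the $t_i$ are local coordinates on $Y$. In them $\Sigma$ is given by the $2s+1$ independent equations
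\begin{equation}\label{eqs}
t_i=1,\qquad b_\emptyset=0,\qquad|q_\alpha|=2\cdot10^{-|\alpha|-1},
\end{equation}
and $X$ is given by the vanishing of the second component of every $q_\alpha$.

A family in $\Sigma$ thus lies in $X$ exactly when every $e_\alpha$ is $\pm(1,0)$. All choices of signs give the same unordered family $y_*$. Near $y_*$ the left-hand sides of \eqref{eqs} are coordinates on $X$, which is transversality.
\end{proof}

We recall the mod $2$ intersection number, see \cite[Chapter 5]{Hir}. Let $f$ be a continuous map from an open subset of $X$ to $Y$, with $f^{-1}(\Sigma)$ compact. Its intersection number with $\Sigma$ is the parity of the number of preimages of $\Sigma$ under a close smooth approximation transverse to $\Sigma$. Locally it is the parity of the Brouwer degree of the equations \eqref{eqs} composed with $f$. It is invariant under any homotopy that is defined on an open subset of $[a,b]\times X$ and has a compact preimage of $\Sigma$, because a compact one-manifold has an even number of boundary points.

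\begin{lemma}\label{level}
For large $s=2^n$, the functional $J_+$ has a Palais--Smale sequence at some level in $(s\ci,s\ci+\varepsilon_s]$.
\end{lemma}

\begin{proof}
\emph{Step 1: a closed set above the level $s\ci$.} For $u\in\mathcal N_\delta$ let $\bx$ be given by Lemma \ref{coord}, and put
\[
v=u-U_\bx,\qquad \Pi(u)=\Big\{\Big(\frac{\xi_i}{|\xi_i|},\ 1+\frac{\langle v,U_{\xi_i}\rangle}{\|U\|^2}\Big)\Big\}_{i=1}^s .
\]
The map $\Pi$ is continuous with values in $Y$ on the open set $\mathcal N\subset\mathcal N_\delta$ where the directions $\xi_i/|\xi_i|$ are distinct. Let $\mathcal Z=\Pi^{-1}(\Sigma)$.

As $\Sigma$ is compact, there is $\nu>0$ depending only on $s$ such that $|\xi_i-\xi_j|\ge\nu|\xi_i|$ on $\mathcal Z$. Also $\langle v,U_{\xi_i}\rangle=0$ on $\mathcal Z$. By Lemma \ref{lower} and $(H_1)$ we can fix $\delta$ so small that
\begin{equation}\label{onZ}
J_+(u)\ge J(u)\ge s\ci+\sum_i\frac1{|\xi_i|}+\gamma\|v\|^2>s\ci\qquad\text{for }u\in\mathcal Z .
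\end{equation}
Let $\mathcal Z_\varepsilon=\mathcal Z\cap\{J_+\le s\ci+\varepsilon\}$. By \eqref{onZ} we can fix $\varepsilon\in(0,\varepsilon_s)$ with $\mathcal Z_\varepsilon\subset\mathcal N_{\delta/2}$. The closure of $\mathcal N_{\delta/2}$ lies in $\mathcal N_\delta$, where $\bx$ is continuous. Since $\Sigma$ is compact, $\mathcal Z_\varepsilon$ is closed in $H^1(\R^3)$.

\emph{Step 2: the test functions.} For $R\ge s$ and $y=\{(\omega_i,t_i)\}\in X$ let
\[
\Gamma(R,y)=\Big(\sum_it_i^2U_{R\omega_i}^2\Big)^{1/2}.
\]
This is a continuous map into $H^1(\R^3)$. For large $s$, Lemma \ref{upper} gives:
\begin{itemize}
\item[(a)] $J_+(\Gamma(R,y))\le s\ci+\varepsilon_s$ for all $R\ge s$ and $y\in X$;
\item[(b)] $J_+(\Gamma(R,y))<s\ci$ if $R=s$, or if $|t_i-1|\ge\frac14$ for some $i$, or if $R|\omega_i-\omega_j|\le1$ for some $i\neq j$;
\item[(c)] $\sup_XJ_+(\Gamma(R,\cdot))\le s\ci+o(1)$ as $R\to\infty$.
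\end{itemize}
Furthermore,
\begin{equation}\label{lin}
\Big\|\Gamma(R,y)-\sum_it_iU_{R\omega_i}\Big\|\to0\qquad\text{as }\min_{i\ne j}R|\omega_i-\omega_j|\to\infty .
\end{equation}
Indeed, the difference tends to $0$ in $C^1$ on balls of fixed radius about the points $R\omega_i$, and both it and its gradient are bounded by $C\sum e^{-|x-R\omega_i|/2}$.

\emph{Step 3: for large $R$, the map $\Pi\circ\Gamma(R,\cdot)$ has intersection number $1$ with $\Sigma$.} Consider sequences $R\to\infty$ and $y\in X$ with $u=\Gamma(R,y)\in\mathcal Z$. By (c) and \eqref{onZ}, $u=U_\bx+o(1)$ with $|\xi_i|\to\infty$ and $|\xi_i-\xi_j|\to\infty$. Each $\xi_i$ stays at bounded distance from some $R\omega_j$, since otherwise $u(\cdot+\xi_i)\rightharpoonup0$ along a subsequence. Different $i$ need different $j$, so after relabelling $|\xi_i-R\omega_i|\le C$. Then \eqref{lin} applies and forces $t_i\to1$. Hence $y$ approaches $\Sigma$, and so $y\to y_*$.

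Now take a small closed coordinate ball $B\subset X$ centred at $y_*$. For large $R$, all $y$ with $\Gamma(R,y)\in\mathcal Z$ lie in the interior of $B$. By \eqref{lin}, $\Gamma(R,B)\subset\mathcal N_\delta$, with $\zeta_i=R\omega_i$. Since $\int U\nabla U=0$, \eqref{ift} gives $\xi_i-R\omega_i\to0$. Therefore $\Pi(\Gamma(R,y))\to y$ uniformly on $B$. The claim follows from Lemma \ref{top} and the stability of the Brouwer degree.

\emph{Step 4: conclusion.} Suppose that the lemma is false. Then $\|J_+'\|$ is bounded away from zero on $\{s\ci+\varepsilon/2\le J_+\le s\ci+\varepsilon_s\}$. A pseudo-gradient flow gives a continuous map
\[
\Theta:\{J_+\le s\ci+\varepsilon_s\}\to\{J_+\le s\ci+\varepsilon\}
\]
which is the identity on $\{J_+\le s\ci+\varepsilon/2\}$. Fix $R_1$ so large that Step 3 applies and $J_+(\Gamma(R_1,\cdot))\le s\ci+\varepsilon/2$. By (a), $h=\Theta\circ\Gamma$ is defined on $[s,R_1]\times X$, and $h(R_1,\cdot)=\Gamma(R_1,\cdot)$.

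The set $h^{-1}(\mathcal Z)=h^{-1}(\mathcal Z_\varepsilon)$ is closed by Step 1. At the points listed in (b) we have $h=\Gamma\notin\mathcal Z$. So $h^{-1}(\mathcal Z)$ misses $\{s\}\times X$ and is contained in the compact set
\[
[s,R_1]\times\big\{y\in X:\ |t_i-1|\le\tfrac14,\ |\omega_i-\omega_j|\ge1/R_1\text{ for }i\ne j\big\}.
\]
Thus $\Pi\circ h$, defined on the open set $h^{-1}(\mathcal N)$, is a homotopy with compact preimage of $\Sigma$. Its intersection number is $0$ at $R=s$ and $1$ at $R=R_1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonsym}]
Let $s=2^n$ be large, so that $\varepsilon_s<\ci$. By Lemmas \ref{level} and \ref{PS} there are $j\ge0$ and $u_n$, either zero or a positive solution, with
\[
0<J(u_n)-(s-j)\ci\le\varepsilon_s .
\]
In particular $J(u_n)\notin\ci\mathbb Z$, so $u_n\ne0$. Then $J(u_n)>0$, whence $j_n=s-j\ge0$. This proves the first assertion. Note that $J(u_n)$ is not constant along any subsequence.

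Now assume the conditions on $\nabla V$, and suppose that $J(u_n)$ is bounded along a subsequence. Apply Lemma \ref{PS} to this subsequence.

Suppose first that $j\ge1$. Put $y=y_n^1$, $R=|y|$ and $e=y/R$. We may assume that each $|y_n^i-y|/R$ has a limit in $[0,\infty]$. Choose a small $\theta>0$ such that none of these limits lies in $(0,3\theta]$. Then $V-\Psi_{u_n}\to1$ uniformly for $\theta R/2\le|x-y|\le2\theta R$. By comparison, $u_n$ and $\nabla u_n$ are $O(e^{-cR})$ for $3\theta R/4\le|x-y|\le3\theta R/2$. Multiply \eqref{SN} by $\partial_eu_n$ and integrate over $B=B_{\theta R}(y)$. The contribution of $T[u_n^21_B]$ vanishes because $\nabla|x|^{-1}$ is odd, and we obtain
\[
\int_Bu_n^2\,\partial_eV=\int_Bu_n^2\,\partial_eT[u_n^21_{\R^3\setminus B}]+O(e^{-cR})=O(R^{-2}).
\]
For small $\theta$ we have $\partial_eV\le\frac12\partial_rV$ on $B$, and $\int_Bu_n^2\ge c$. So $R^2$ times the left-hand side tends to $-\infty$, a contradiction.

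Hence $j=0$, and $\int(|\nabla u_n|^2+Vu_n^2)=D(u_n^2,u_n^2)$ shows that $u_n\to u_0$ in $H^1$. The functional $J$ is a polynomial and $J''(u_0)$ is Fredholm. By Lyapunov--Schmidt reduction, the critical points of $J$ near $u_0$ correspond, with the same values, to those of a real analytic function of finitely many variables. By the \L ojasiewicz gradient inequality \cite{Loj}, such a function takes the same value at all critical points close to a given one. So $J(u_n)=J(u_0)$ for large $n$ in the subsequence, which is impossible.
\end{proof}

\subsection{Symmetric potentials with arbitrarily slow decay}
Here we assume $(H_0)$, $(H_1)$ and $(S)$, and $\xi_i$, $U_r$ are as in \eqref{Ur}. Put
\[
\mu=\frac{s\log s}r,\qquad\mu_s=\Big(\frac1s+\sup_{|x|\ge s}|W|\Big)^{1/2},\qquad \rho_s=\frac{s\log s}{\mu_s}.
\]
We consider all $r\ge\rho_s$, so that $\mu\le\mu_s\to0$. Unless stated otherwise, constants are independent of $s$ and $r$.

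Fix $0<\sigma<\frac14$ with $\sigma^2<\kappa^2:=\inf V$, and let
\[
d(x)=\min_i|x-\xi_i|,\qquad\|f\|_*=\|e^{\sigma d}f\|_{L^\infty}.
\]
Call a function symmetric if it is even in $x_2$ and $x_3$ and invariant under the rotation by $2\pi/s$ about the $x_3$-axis. Let $\mathcal E$ be the Banach space of continuous symmetric functions with finite $\|\cdot\|_*$.

The kernel of $G=(-\Delta+V)^{-1}$ lies between $0$ and $e^{-\kappa|x-y|}/(4\pi|x-y|)$, and $d$ is $1$-Lipschitz. With local elliptic estimates this gives
\begin{equation}\label{G}
\|Gf\|_*+\|\nabla Gf\|_*\le C\|f\|_* .
\end{equation}
We have $\sum_{j\ne1}|\xi_1-\xi_j|^{-1}\le C\mu$. If $d(x)=|x-\xi_1|$, then $|x-\xi_j|\ge\max\{d(x),\frac12|\xi_1-\xi_j|\}$, and therefore
\begin{equation}\label{sums}
\sum_{j\neq1}\frac1{1+|x-\xi_j|}\le C\mu,\qquad\sum_{j\ne1}e^{-|x-\xi_j|/2}\le C\mu\,e^{-d(x)/4}.
\end{equation}
In particular $U_r\le Ce^{-d/4}$, and the same bound holds for $Z_r=\partial_rU_r$ and $\partial_rZ_r$ in absolute value. Since $e^{-2\sigma d}\le\sum e^{-2\sigma|x-\xi_i|}$, we also get
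\begin{equation}\label{T}
T[e^{-2\sigma d}](x)\le C\Big(\frac1{1+d(x)}+\mu\Big).
\end{equation}

We identify $J'(u)$ with $-\Delta u+Vu-\Psi_uu$ and write
\[
J'(U_r+\phi)=E_r+L\phi-N(\phi),
\]
where $E_r=J'(U_r)$ and
\begin{align*}
L\phi&=-\Delta\phi+V\phi-\Psi_{U_r}\phi-2T[U_r\phi]U_r,\\
N(\phi)&=2T[U_r\phi]\phi+T[\phi^2](U_r+\phi).
\end{align*}
If $d(x)=|x-\xi_1|$, then $0\le\Psi_{U_r}-\Psi_{U_{\xi_1}}\le C\sum_{j\ne1}T[U_{\xi_j}]\le C\mu$ at $x$. So \eqref{error}, \eqref{sums} and \eqref{T} give
\begin{equation}\label{Er}
\|E_r\|_*\le C\Big(\sup_{|x|\ge r/2}|W|+\mu\Big)\le C\mu_s .
\end{equation}

\begin{lemma}\label{inv}
Let $s$ be large and $r\ge\rho_s$. For every symmetric $f$ with $\|f\|_*<\infty$ there is a unique $(\phi,\beta)\in\mathcal E\times\R$ such that $L\phi=f+\beta Z_r$ and $\int\phi Z_r=0$. Moreover $\|\phi\|_*+|\beta|\le C\|f\|_*$.
\end{lemma}

\begin{proof}
The equation can be written as
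\begin{equation}\label{fix}
\phi=G\big(\Psi_{U_r}\phi+2T[U_r\phi]U_r+\beta Z_r+f\big).
\end{equation}
For fixed $s$ and $r$, the problem is a compact perturbation of the identity on $\mathcal E\times\R$, by \eqref{G} and the decay of $\Psi_{U_r}$ and $e^{\sigma d}U_r$. So it suffices to prove the estimate.

Suppose that $s\to\infty$, $\|\phi\|_*+|\beta|=1$ and $\|f\|_*\to0$. Along a subsequence, $\beta\to\beta_\infty$ and $\phi(\cdot+\xi_1)\to\phi_\infty$ locally uniformly, with $|\phi_\infty|\le e^{-\sigma|x|}$. By \eqref{sums} the other bumps contribute $O(\mu)$ near $\xi_1$, so $L_0\phi_\infty=-\beta_\infty\partial_1U$. Testing with $\partial_1U$ gives $\beta_\infty=0$. By symmetry, $\int\phi Z_r=0$ implies
\begin{equation}\label{orth}
\int\phi\nabla U_{\xi_i}=0\qquad\text{for all }i .
\end{equation}
Hence $\int\phi_\infty\nabla U=0$, and $\phi_\infty=0$ by Theorem \ref{known}.

Thus $\phi\to0$ uniformly on $\{d\le\rho\}$ for each $\rho$. It follows from \eqref{T} that $\|\Psi_{U_r}\phi\|_*\to0$. Also $|U_r\phi|\le o(1)e^{-2\sigma d}$, so $T[U_r\phi]\to0$ uniformly. Now \eqref{fix} and \eqref{G} give $\|\phi\|_*\to0$, a contradiction.
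\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
By \eqref{T}, $N$ has Lipschitz constant at most $C\rho$ on the ball $\|\phi\|_*\le\rho\le1$. Lemma \ref{inv}, \eqref{Er} and the contraction principle give, for large $s$ and all $r\ge\rho_s$, a pair $(\phi_r,\beta_r)$ with
\begin{equation}\label{red}
J'(U_r+\phi_r)=\beta_rZ_r,\qquad\int\phi_rZ_r=0,\qquad\|\phi_r\|_*+|\beta_r|\le C\|E_r\|_* .
\end{equation}
It is unique in a small ball of fixed radius. For fixed $s$, the norms $\|\cdot\|_*$ for different $r$ are equivalent, locally uniformly in $r$. So the implicit function theorem and \eqref{G} show that $r\mapsto\phi_r$ is $C^1$ into $\mathcal E\cap H^1$.

Let $F(r)=J(U_r+\phi_r)$. Differentiating the constraint, we find
\[
F'(r)=\beta_r\int\big(Z_r^2-\phi_r\,\partial_rZ_r\big)=\beta_r\,s\,\big(\|\partial_1U\|_{L^2}^2+O(\mu_s)\big).
\]
Hence a critical point of $F$ gives a solution of \eqref{SN}.

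By \eqref{red}, $\|J'(U_r+t\phi_r)\|_*\le C\|E_r\|_*$ for $0\le t\le1$. As $\int e^{-2\sigma d}\le Cs$, it follows that $F(r)=J(U_r)+O(s\|E_r\|_*^2)$. In $J(U_r)$ we have $\int WU_r^2\le Cs\mu_s^2$ and
\[
\sum_{i\ne j}|\langle U_{\xi_i},U_{\xi_j}\rangle|\le C\sum_{i\ne j}|\xi_i-\xi_j|^{-2}\le Cs\mu^2 .
\]
Moreover, $U_r^2\ge\sum U_{\xi_i}^2$, \eqref{pair} and Lemma \ref{circle} give $D(U_r^2,U_r^2)\ge s(4\ci+c\mu)$. Therefore
\begin{equation}\label{Fup}
F(r)\le s\big(\ci-c\mu+C\mu_s^2\big).
\end{equation}
In particular $F(\rho_s)<s\ci$ for large $s$.

Now fix such an $s$ and let $r\to\infty$. By \eqref{Er}, \eqref{red} and \eqref{G}, $\|\phi_r\|\to0$ and $F(r)\to s\ci$. Test the equation in \eqref{red} with $U_{\xi_i}$. Since $\int U\nabla U=0$, we have $\int Z_rU_{\xi_i}=O(1/r)$. Since $L_0U=-2(-\Delta+1)U$, we have $J''(U_r)[\phi_r,U_{\xi_i}]=-2\langle\phi_r,U_{\xi_i}\rangle+o(\|\phi_r\|)$. With \eqref{grad} this yields
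\[
\langle\phi_r,U_{\xi_i}\rangle^2\le C\|J'(U_r)\|^2+O(r^{-2})+o(\|\phi_r\|^2)=o\big(\oW(\xi_1)+\|\phi_r\|^2\big).
\]
By \eqref{orth} we may apply \eqref{low}, and we conclude that $F(r)>s\ci$ for all large $r$.

So $F$ attains its maximum over $[\rho_s,\infty)$ at an interior point $r_s$, and $u_s=U_{r_s}+\phi_{r_s}$ solves \eqref{SN}. The three limits in the theorem follow from $r_s>\rho_s$, \eqref{red}, \eqref{Fup} and $F(r_s)>s\ci$. The function $u_s$ is not radial, since $u_s(\xi_1)\to U(0)$ while $u_s(0,0,r_s)\to0$.

It remains to prove positivity. By \eqref{T} we can fix $\rho$ such that $\Psi_{u_s}<\inf V$ on $\{d>\rho\}$ for large $s$. On $\{d\le\rho\}$ we have $u_s>0$ for large $s$. Testing \eqref{SN} with the negative part of $u_s$ gives $u_s\ge0$, and the strong maximum principle gives $u_s>0$.
\end{proof}

Theorem \ref{main} is now proved.

\subsection{The a priori bound}
For a positive solution $u\in H^1(\R^3)$ write $Q=V-\Psi_u$, so that $\Delta u=Qu$. Testing with $\varphi^2/u$ gives
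\begin{equation}\label{stab}
\int\Psi_u\varphi^2\le\int\big(|\nabla\varphi|^2+V\varphi^2\big),\qquad\varphi\in C_c^\infty(\R^3).
\end{equation}
In the next two lemmas the potentials are bounded but need not satisfy $(H_0)$.

\begin{lemma}\label{unif}
Let $u$ be a positive solution. Then $u$, $\Psi_u$, $|\nabla u|/u$ and the $C^{1/2}$ norm of $\nabla u$ are bounded, and $\int_{B_\rho(z)}u^2\le C\rho$ for all $z$ and $\rho$. Moreover, for $\eta>0$,
\begin{equation}\label{dec}
Q\ge\eta\ \text{ on }B_\rho(z)\quad\Longrightarrow\quad u(z)\le Ce^{-\sqrt\eta\,\rho/2}.
\end{equation}
All constants depend only on $\|V\|_{L^\infty}$.
\end{lemma}

\begin{proof}
By \eqref{stab}, $\int_{B_1(z)}\Psi_u\le C$. Hence $\int u^2(y)(1+|y-z|)^{-1}dy\le C$ for all $z$, and Minkowski's inequality gives $\|\Psi_u\|_{L^2(B_1(z))}\le C$. Since $2>\frac32$, the local boundedness estimate yields $u(z)\le C\|u\|_{L^2(B_1(z))}\le C$. Then $\Psi_u\le C$, which implies the mass bound. The bounds on $\nabla u$ follow from Harnack's inequality and $W^{2,p}$ estimates. For \eqref{dec}, compare $u$ with a multiple of $\sum_j\cosh(\sqrt\eta\,(x_j-z_j))$.
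\end{proof}

We measure the extent of $u$ about a point $z$ by
\[
R(u,z)=\inf\big\{\rho\ge0:\ u(x)\le e^{-\sqrt{|x-z|}}\text{ whenever }|x-z|\ge\rho\big\}.
\]
By Lemma \ref{unif}, $\int u^2\le C(1+R(u,z))$. The next lemma says that all but a bounded part of the mass lies in a spherical cap.

\begin{lemma}\label{cap}
Let $u_n$ be positive solutions with uniformly bounded potentials $V_n$, and let $z_n\in\R^3$. Suppose that $\int u_n^2\to\infty$ and $R_n=R(u_n,z_n)<\infty$. Put $K_n=\{u_n\ge e^{-\sqrt{R_n}}\}$, and assume:
\begin{itemize}
\item[(i)] for some $\theta>0$ we have $|\nabla V_n|\le CR_n^{-2}$ and $V_n=1+o(1)$, uniformly on the balls $B_{\theta R_n}(x)$ with $x\in K_n$ and $|x-z_n|\ge R_n/2$;
\item[(ii)] $\limsup\int\Psi_{u_n}(z_n+R_nx)\varphi^2(x)\,dx\le\int\varphi^2$ for every $\varphi\in C_c^\infty(\R^3)$.
\end{itemize}
Then, along a subsequence, there are unit vectors $e_n$ such that
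\[
\int_{\{(x-z_n)\cdot e_n\le\frac9{10}R_n\}}u_n^2\le C .
\]
\end{lemma}

\begin{proof}
Take $z_n=0$, drop the index $n$, and write $\Psi=\Psi_u$. We have $R\to\infty$ and $K\subset\overline B_R$. Suppose, for a contradiction, that
\[
M:=\inf_{|e|=1}\int_{\{x\cdot e\le\frac9{10}R\}}u^2\to\infty .
\]
Call a quantity \emph{negligible} if it is $O(e^{-c\sqrt R})$, with constants independent of $n$ and of the planes considered. For instance, $\int_{\R^3\setminus K}u^2$ is negligible. Fix $\varepsilon=\min\{\theta/4,1/50\}$.

\emph{Step 1: for every unit vector $e$, $(\partial_eu)_+$ is negligible on $\{x\cdot e\ge(1-\varepsilon)R\}$.}
We may take $e=e_1$. For $\lambda\ge(1-\varepsilon)R$ let $H_\lambda=\{x_1>\lambda\}$, let $x^\lambda$ be the reflection of $x$ in $\partial H_\lambda$, and write $u^\lambda(x)=u(x^\lambda)$, and similarly for other functions. Call $\lambda$ \emph{admissible} if $Q^\lambda\le Q$ on $K\cap H_\lambda$. Every $\lambda\ge R$ is admissible, since $K\cap H_\lambda$ is then empty.

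Let $\lambda$ be admissible and put $f=(1-u^\lambda/u)_+$ on $H_\lambda$. This function is Lipschitz and vanishes on $\partial H_\lambda$. Multiply the identity
\[
\operatorname{div}\big(u^2\nabla(u^\lambda/u)\big)=(Q^\lambda-Q)uu^\lambda
\]
by $f$ and integrate. As $f\le1$, and $u^\lambda\le u$ where $f>0$, we get
\begin{equation}\label{f}
\int_{H_\lambda}u^2|\nabla f|^2=\int_{H_\lambda}(Q^\lambda-Q)uu^\lambda f\le C\int_{\R^3\setminus K}u^2,
\end{equation}
which is negligible. Let $x_0\in\partial H_\lambda$. By \eqref{f} and the inequalities of Harnack and Poincar\'e, the integral of $(uf)^2=(u-u^\lambda)_+^2$ over $H_\lambda\cap B_1(x_0)$ is negligible. If $\partial_1u(x_0)=\tau>0$, then Lemma \ref{unif} gives $u-u^\lambda\ge\tau(x_1-\lambda)$ on $H_\lambda\cap B_{c\tau^2}(x_0)$, so this integral is at least $c\tau^{12}$. Thus there is a negligible $\iota>0$ such that
\begin{equation}\label{mono}
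\partial_1u\le\iota\quad\text{on }\partial H_\lambda\qquad\text{for every admissible }\lambda .
\end{equation}

Now let $\lambda$ be the smallest number in $[(1-\varepsilon)R,R]$ such that all larger numbers are admissible. By continuity $\lambda$ is admissible. In view of \eqref{mono}, it suffices to show that $\lambda=(1-\varepsilon)R$.

If $x=(x_1,x')\in H_\lambda\cap B_R$ and $\lambda\le t\le x_1$, then \eqref{mono} gives $u(t,x')\ge u(x)-R\iota$. Hence
\[
u(x)f(x)\le R\iota+\int_\lambda^{x_1}\big(u\,|\partial_1f|\big)(t,x')\,dt .
\]
Together with \eqref{f} and the smallness of $u$ outside $B_R$, this shows that $\int_{H_\lambda}(uf)^2$ is negligible. Let $\varrho=((u^\lambda)^2-u^2)1_{H_\lambda}$. Its negative part satisfies $\varrho_-\le2u^2f$, so it is bounded and has negligible integral. Consequently
\[
\|\nabla T[\varrho_-]\|_{L^\infty}\le C\|\varrho_-\|_{L^1}^{1/3}\|\varrho_-\|_{L^\infty}^{2/3}
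\]
is negligible. For $x\in H_\lambda$ we have
\[
\Psi(x^\lambda)-\Psi(x)=\frac1{8\pi}\int_{H_\lambda}\Big(\frac1{|x-y|}-\frac1{|x^\lambda-y|}\Big)\varrho(y)\,dy .
\]
The contribution of $\varrho_-$ is $x_1-\lambda$ times a negligible quantity. The kernel is positive, and is at least $c(x_1-\lambda)(y_1-\lambda)R^{-3}$ for $x,y\in H_\lambda\cap B_{4R}$. Let $A$ be the reflection of $B_R\cap\{y_1\le\frac9{10}R\}$. Then $A\subset B_{4R}\setminus\overline B_R$, we have $y_1-\lambda\ge R/20$ on $A$, and $\int_A\varrho_+\ge M-o(1)$. We conclude that
\[
\frac{\Psi(x^\lambda)-\Psi(x)}{x_1-\lambda}\ge\frac{cM}{R^2}\qquad\text{for }x\in H_\lambda\cap B_{2R}.
\]
As $\Psi\in C^1$, this quotient extends to a continuous function of $(\lambda,x)\in\R\times\R^3$. So the inequality holds on $H_{\lambda'}\cap\overline B_R$, with $c/2$ in place of $c$, for all $\lambda'$ near $\lambda$. On the other hand, (i) gives $|V^{\lambda'}-V|\le C(x_1-\lambda')R^{-2}$ on $K\cap H_{\lambda'}$ when $\lambda'\ge(1-\varepsilon)R$. Since $M\to\infty$, all such $\lambda'$ near $\lambda$ are admissible. Hence $\lambda=(1-\varepsilon)R$.

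\emph{Step 2: conclusion.} Let $(1-\frac\varepsilon2)R\le|x|\le R$. By Step 1, $u(x-te)\ge u(x)-R\iota$ whenever $x\cdot e\ge(1-\frac{3\varepsilon}4)R$ and $0\le t\le\varepsilon R/4$. These points fill a set of volume at least $cR^3$, while $\int u^2\le CR$. So $u(x)\le C/R$. The same bound clearly holds for $|x|\ge R$.

The functions $\Psi(R\,\cdot)$ are therefore bounded and have bounded Laplacians on $\{|x|>1-\varepsilon/2\}$. A subsequence converges there in $C^1_{loc}$ to some $\Phi$. The limit is harmonic for $|x|>1$, tends to $0$ at infinity because $\int u^2\le CR$, and satisfies $\Phi\le1$ by (ii). By the maximum principle, $\Phi\le1/|x|$ for $|x|\ge1$. If $\Phi(q)=1$ with $|q|=1$, then $q$ is an interior maximum and $\nabla\Phi(q)=0$, which contradicts $\Phi\le1/|x|$. Hence $\Phi<1$ on the unit sphere.

By the definition of $R$ there is $p$ with $|p|=R$ and $u(p)=e^{-\sqrt R}$. By (i) and what we have just proved, $Q\ge c$ on $B_{cR}(p)$. Then \eqref{dec} gives $u(p)\le Ce^{-cR}$, a contradiction.
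\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
By Lemma \ref{unif}, $\int(|\nabla u|^2+Vu^2)=\int\Psi_uu^2\le C\int u^2$. So it is enough to bound the mass. Suppose that $\int u^2\to\infty$ along a sequence of positive solutions. We will isolate the cap given by Lemma \ref{cap}, and then apply the lemma again about its barycentre.

Each $u$ decays exponentially by \eqref{dec}, so $R=R(u,0)$ is finite, and $R\to\infty$. Condition (i) holds with $\theta=\frac14$. By \eqref{stab} and $(H_0)$, condition (ii) holds for \emph{any} centres and any radii tending to infinity. After passing to a subsequence and rotating the coordinates for each term, Lemma \ref{cap} gives
\begin{equation}\label{back}
\int_{\{x_1\le\frac9{10}R\}}u^2\le C .
\end{equation}

Write $u^2=\varrho_1+\varrho_2$, where $\varrho_1$ is the restriction of $u^2$ to $\overline B_R\cap\{x_1\ge\frac9{10}R\}$. The functions $T[\varrho_1](R\,\cdot)$ are bounded, harmonic outside a fixed convex cap, and uniformly $O(1/|x|)$ at infinity. Any limit is at most $1$ by (ii), hence less than $1$ outside the cap by the strong maximum principle. So, along a subsequence, $T[\varrho_1]\le1-3\eta$ on $\{x_1\le\frac45R\}$ for some $\eta>0$.

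The function $\varrho_2$ is bounded in $L^1\cap L^\infty$. Hence there are constants $\Lambda,\eta'>0$ such that $T[\varrho_2](x)\ge\eta$ implies $\int_{B_\Lambda(x)}\varrho_2\ge\eta'$. Thus $\{T[\varrho_2]\ge\eta\}$ is covered by a bounded number of balls of radius $2\Lambda$. We can therefore find a slab
\[
\{|x_1-b|\le4\ell\}\subset\{\tfrac12R\le x_1\le\tfrac45R\},\qquad\ell\ge cR,
\]
on which $Q\ge\eta$. By \eqref{dec}, $u\le Ce^{-cR}$ for $|x_1-b|\le3\ell$.

Fix a smooth $\chi\ge0$ with $\chi(t)=0$ for $t\ge0$ and $\chi(t)=-t$ for $t\le-1$, and put
\[
v=u\,e^{-\chi(x_1-b)},\qquad\widetilde V=\frac{\Delta v}v+\Psi_v .
\]
Then $v$ is a positive solution with potential $\widetilde V$, and $\widetilde V$ is uniformly bounded because $|\nabla u|\le Cu$. By \eqref{back}, $\int v^2\to\infty$. Also $v\le Ce^{-cR}$ on $\{x_1\le b+3\ell\}$. On $\{x_1>b\}$ we have $\widetilde V=V-T[u^2-v^2]$, where $u^2-v^2$ is supported in $\{x_1\le b\}$ and has bounded integral. Hence
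\begin{equation}\label{Vt}
|\nabla\widetilde V|\le CR^{-2},\qquad\widetilde V=1+o(1)\qquad\text{on }\{x_1\ge b+\ell\}.
\end{equation}

Let $z$ be the barycentre of $v^2$, so that $|z|\le2R$, and let $R'=R(v,z)$. Since $\int u^2\le CR$ and $u$ is negligible outside $B_R$, we have $Q\ge\frac12$ for $|x|\ge C_1R$, with $C_1$ a large constant. By \eqref{dec}, $v\le u\le Ce^{-c|x|}$ for $|x|\ge2C_1R$. Hence $R'\le CR$, and $R'\to\infty$. It follows that $\{v\ge e^{-\sqrt{R'}}\}\subset\{x_1>b+3\ell\}$. So \eqref{Vt} gives (i) for $v$, with a small fixed $\theta$. Condition (ii) holds because $\Psi_v\le\Psi_u$.

By Lemma \ref{cap}, along a subsequence there is a unit vector $e$ such that $v^2$ has bounded integral over $\{(x-z)\cdot e\le\frac9{10}R'\}$. Then
\[
0=\int(x-z)\cdot e\;v^2\ge\frac9{10}R'\Big(\int v^2-C\Big)-CR'>0
\]
eventually. This contradiction completes the proof.
\end{proof}

We end with a comment on the role of $(H_2)$.

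\begin{remark}
Condition $(H_2)$ is used only in Lemma \ref{upper}. If $V-V_0\sim a|x|^{-m}$ with $0<m<1$, the bound on the excess energy given by that proof has the form
\[
\sup_{R\ge s}\Big(\frac{Cs}{R^m}-\frac{c\,s^2\log s}R\Big)\asymp s\,(s\log s)^{-\frac m{1-m}} .
\]
It tends to $0$ exactly when $m\ge\frac12$. The endpoint is included thanks to the logarithm, which is the reason for placing the bumps on circles. For $m<\frac12$ the interval in Lemma \ref{level} would be longer than $\ci$, and the argument does not apply. The case $0<m<\frac12$ without symmetry is therefore left open. Nor does Theorem \ref{nonsym} describe the shape of the solutions it produces.
\end{remark}

\end{document}
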